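\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}

\begin{document}
\title{Optimal time-decay rates toward two rarefaction waves of arbitrary strength for the compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matsumura and Nishihara proved in 1992 that large solutions of the one-dimensional isentropic Navier--Stokes equations converge to the superposition of two rarefaction waves. Their method gives no rate. We determine the exact rate in every $L^q$ for localized perturbations. For a polytropic gas with constant viscosity, the uniform rate is exactly $t^{-1/2}$, with no logarithm, whatever the strength of the waves and the size of the perturbation. For general pressure and viscosity laws, and solutions with density bounded above and below, the rate is decided by an explicit number $\alpha$ computed from the Riemann data. It is $t^{-1/2}$ if $\alpha<1$, $(\log\log t/t)^{1/2}$ if $\alpha=1$, and $(\log t/t)^{1/2}$ if $\alpha>1$. All three cases occur for the viscous shallow water equations. The proof uses a relaxation law of Cattaneo type, which makes the highest order derivatives decay faster.
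\end{abstract}
\noindent\textbf{2020 MR Subject Classification:} 35Q30, 35B40, 35L65, 76N10.

\section{Introduction}
\subsection{The model}
In Lagrangian coordinates, a viscous barotropic gas on the line obeys
\begin{equation}\label{NS}
v_t-u_x=0,\qquad u_t+p(v)_x=\Big(\frac{\mu(v)u_x}{v}\Big)_x .
\end{equation}
Here $v>0$ is the specific volume and $u$ is the velocity. The pressure and the viscosity are smooth on $(0,\infty)$, with $p'<0<p''$ and $\mu>0$. We write
\[
U=(v,u),\qquad c(v)=\sqrt{-p'(v)},\qquad a(v)=\frac{\mu(v)}{2v},
\]
so that $c'<0$. The initial value $U_0=(v_0,u_0)$ tends to $U_\pm=(v_\pm,u_\pm)$ as $x\to\pm\infty$.

We assume that the Riemann problem $(U_-,U_+)$ for the Euler equations is solved by two nontrivial rarefaction waves without vacuum. This is an open condition on $U_\pm$. After adding a constant to $u$, the middle state is $(v_m,0)$ and the condition reads
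\begin{equation}\label{RR}
0<v_\pm<v_m,\qquad u_\pm=\pm z(v_\pm),\qquad z(v):=\int_v^{v_m}c(v')\,dv'.
\end{equation}
With $c_m=c(v_m)$ and $c_\pm=c(v_\pm)$, the Riemann solution $U^R=(v^R,u^R)$ is given by
\[
c(v^R)=\min\big\{\max\{|x|/t,c_m\},c_\pm\big\},\qquad u^R=\pm z(v^R)\qquad(\pm x\ge0).
\]
Our subject is the rate at which $U-U^R$ tends to zero.

\subsection{Related literature}
For scalar viscous conservation laws, convergence to rarefaction waves is due to Il'in and Oleinik \cite{IO}, and rates were found in \cite{Har,HN}. For \eqref{NS}, Matsumura and Nishihara proved stability first for weak waves \cite{MN86}, and then for strong waves and large data \cite{MN92}. Heat-conducting gases were treated in \cite{LX,NYZ}, and density-dependent viscosity in \cite{JWX}. These energy arguments give convergence without a rate.

For weak waves of systems with artificial viscosity, Szepessy and Zumbrun \cite{SZ} obtained pointwise bounds from Green functions and the Hopf--Cole transformation; see also Liu and Yu \cite{LY}. They found that a rarefaction wave feeds the other characteristic families with a mass growing like $\log t$, so that logarithms enter the decay rates.

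Rates for physical viscosity are very recent. He, Huang, Liu and Xu obtained time-decay rates toward rarefaction waves for the isentropic equations \cite{HHLX1} and for systems of viscous conservation laws \cite{HHLX2}. For the Navier--Stokes--Fourier system, Duan, Huang, Li and Xu \cite{DHLX} treated planar waves, and Chen \cite{Chen} treated composite waves. We use nothing from these preprints and do not attempt a detailed comparison of hypotheses. To our knowledge, no earlier work gives matching upper and lower bounds for two waves of arbitrary strength, or shows that the rate can depend on the strength.

\subsection{Main motivation}
In the configuration \eqref{RR}, the mass emitted by each wave runs into the other wave. The question is whether it is absorbed there or piles up in front of it. We show that the answer depends on the numbers
\begin{equation}\label{alpha}
\alpha_\pm=\frac{|c'(v_m)|}{4\nu c_m}\int_{v_\pm}^{v_m}\Big(\frac{c_m}{c(v)}\Big)^{1/2}a(v)\,dv,\qquad
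\nu=a(v_m),\qquad \alpha=\max\{\alpha_-,\alpha_+\}.
\end{equation}
Put
\[
\ell_\alpha(t)=1\ \ (\alpha<1),\qquad \ell_1(t)=\log\log t,\qquad \ell_\alpha(t)=\log t\ \ (\alpha>1).
\]
We take data with
\begin{equation}\label{data}
\inf v_0>0,\qquad U_{0x}\in H^2(\R),\qquad x(U_0-U_\pm)\in L^2(\R_\pm),\qquad xv_{0x}\in L^2(\R).
\end{equation}
A global solution is called \emph{regular} if
\begin{equation}\label{reg}
U-U_0\in C([0,\infty);H^3),\quad u_x\in L^2_{\rm loc}([0,\infty);H^3),\quad 0<\inf_{x,t}v\le\sup_{x,t}v<\infty .
\end{equation}
The first theorem gives global existence and the upper bounds.

\begin{thm}\label{thm1}
Assume \eqref{RR} and \eqref{data}.

\emph{(a)} There is a unique regular global solution in each of the following cases:
\begin{itemize}
\item[(i)] $p=v^{-\gamma}$ with $\gamma\ge1$, and $\mu$ is constant;
\item[(ii)] $\|U_0-U^R(\cdot,T)\|_{H^1}\le\varepsilon_0$ for some $T\ge1/\varepsilon_0$, where $\varepsilon_0>0$ depends only on $p,\mu,U_\pm$.
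\end{itemize}

\emph{(b)} Every regular global solution satisfies, for large $t$ and $1<q\le\infty$,
\begin{equation}\label{upper}
\|(U-U^R)(t)\|_{L^q}\le C_q\,t^{-\frac12(1-\frac1q)}\ell_\alpha(t)^{\frac12(1+\frac1q)},\qquad
\|(U-U^R)(t)\|_{L^1}\le C\log t .
\end{equation}
\end{thm}

The second theorem says that no solution decays faster.

\begin{thm}\label{thm2}
Assume \eqref{RR} and \eqref{data}. Every regular global solution satisfies, for large $t$ and $1<q\le\infty$,
\begin{equation}\label{lower}
\|(U-U^R)(t)\|_{L^q}\ge C_q^{-1}t^{-\frac12(1-\frac1q)}\ell_\alpha(t)^{\frac12(1+\frac1q)},\qquad
\|(U-U^R)(t)\|_{L^1}\ge C^{-1}\log t .
\end{equation}
If $\alpha\ge1$, then moreover
\begin{equation}\label{limit}
\lim_{t\to\infty}\frac{t}{\ell_\alpha(t)}\,\|c(v)-c(v^R)\|_{L^\infty}^2=
\begin{cases}4\nu,&\alpha=1,\\ 2\nu(\alpha-1),&\alpha>1.\end{cases}
\end{equation}
\end{thm}

\begin{rem}
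In case (i), $\alpha_\pm=\frac12\big(1-(v_\pm/v_m)^{(\gamma+1)/4}\big)<\frac12$. Hence, for all far fields \eqref{RR} and all data \eqref{data}, with no smallness assumption,
\[
C^{-1}t^{-1/2}\le\|(U-U^R)(t)\|_{L^\infty}\le Ct^{-1/2}\qquad\text{for large }t.
\]
\end{rem}

\begin{rem}
For the viscous shallow water equations, $p=v^{-2}$ and $\mu=v^{-1}$, we find $\alpha_\pm=\frac32\big((v_m/v_\pm)^{1/4}-1\big)$. The rate changes when the larger of the depth ratios $v_m/v_\pm$ crosses $625/81$. Case (ii) provides solutions in all three regimes.
\end{rem}

\begin{rem}
The function $U(x/\varepsilon,t/\varepsilon)$ solves \eqref{NS} with viscosity $\varepsilon\mu$ and data $U_0(x/\varepsilon)$. In case (i), its uniform distance to $U^R$ at a fixed positive time is therefore of exact order $\varepsilon^{1/2}$. This may be compared with the bound $\varepsilon^{1/4}|\log\varepsilon|$ of Xin \cite{Xin}.
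\end{rem}

\begin{rem}
Outside cases (i) and (ii), the bounds on $v$ in \eqref{reg} are a hypothesis. We do not prove them for large data with general $p$ and $\mu$.
\end{rem}

\subsection{Primary challenge and ideas of the proof}
The background is large and depends on time, and no Green function is available. Moreover, $v$ is not smoothed. In suitable Riemann invariants the viscosity becomes scalar, but a third order remainder appears. This remainder has the highest order that the data allow, and it must be integrable in space and time.

We control it with a gain in decay like the one that Li, Tang and Zhang \cite{LTZ} obtained for hyperbolic heat conduction. A flux obeying Cattaneo's law decays faster than the other unknowns by a factor $t^{-1/2}$, even at the highest order, because the damping closes the estimate for the high frequencies with no loss of derivatives. The system \eqref{NS} contains such a flux. Indeed, $g=2av_x$ satisfies
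\begin{equation}\label{cat}
\tau g_t+g+\tau\,(p-2au_x)_x=0,\qquad \tau=\tau(v)=2a/c^2 .
\end{equation}
We show that, up to logarithms, $\|U_{xx}\|_{L^2}$ is $O(t^{-5/4})$ while $\|g_{xx}\|_{L^2}$ is $O(t^{-7/4})$ in time average. While \cite{LTZ} uses a fixed frequency cut-off, we use an interpolation inequality, which in effect splits the frequencies at the size $\|U-U^R\|_{L^\infty}+t^{-1/2}$.

This gain allows us to use two tools from the inviscid theory. Lax's Riccati variables \cite{Lax} give a one-sided gradient bound of Oleinik type. Entropies of Kru\v zkov type \cite{Kru}, built from a Goursat problem as in \cite{PT}, give an $L^1$ bound. Together they yield the decay rates up to logarithms.

It remains to identify the slowly decaying part. Let $y=x+c_mt$ be the distance from the inner edge of the left wave. We prove that the right wave adds the tail $2\nu\alpha_+/y$ to the first characteristic speed. Under the Hopf--Cole transformation \cite{Hopf}, this tail becomes $y^{-\alpha_+}$, which is integrable at $y=0$ exactly when $\alpha_+<1$. This is the origin of the threshold.

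Section \ref{S2} collects the tools. Section \ref{S3} contains the energy estimates and global existence. The decay estimates are in Section \ref{S4}, and the theorems are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}
\subsection{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\R)$, and $\|\cdot\|=\|\cdot\|_2$. Integrals with no stated variable are taken in $x$, and $\xi=x/t$. The positive constants $C$ and $c_0$, and those implied by $\ls$, $\asymp$ and $O(\cdot)$, may depend on the solution but not on $(x,t)$. The symbol $t^{b+}$ stands for $t^b$ times some fixed power of $\log t$. The time $T_1$ is large and is increased finitely many times.

Define $\hat c$ by $\hat c(z(v))=c(v)$. Then $\hat c'=|c'|/c>0$. We keep $\hat c$ near the range of $z(v^R)$ and extend it to a smooth positive function on $\R$. The \emph{reflection} $(v,u)(x,t)\mapsto(v,-u)(-x,t)$ preserves \eqref{NS} and exchanges the two waves.

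\subsection{Auxiliary lemmas}
We use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|f\|_\infty^2\ls\|f\|\|f_x\|,\quad \|f_x\|^2\le\|f\|\|f_{xx}\|,\quad
\|\partial_x^jf\|_{2n/j}\ls\|f\|_\infty^{1-j/n}\|\partial_x^nf\|^{j/n}\quad(0<j<n),
\end{equation}
and the following one-sided version.

\begin{lem}\label{int}
Let $f\in H^1(\R)$ satisfy $f_x\le K+Y$, where $K>0$ is constant and $Y\in L^2$. For every $m\ge0$,
\[
\|f\|_\infty\le m+2\big(K\|(|f|-m)_+\|_1+\|f\|\|Y\|\big)^{1/2}.
\]
\end{lem}
\begin{proof}
Replacing $f(x)$ by $-f(-x)$ if necessary, suppose that $f(x_0)=\|f\|_\infty=m+2d$ with $d>0$. Let $x_0-l$ be the nearest point to the left of $x_0$ at which $f=m+d$. Then
\[
d\le Kl+l^{1/2}\|Y\|,\qquad ld\le\|(|f|-m)_+\|_1,\qquad ld^2\le\|f\|^2.
\]
Multiply the first inequality by $d$ and use the other two.
\end{proof}

\begin{lem}[Kato's inequality]\label{kato}
Let $V\in C_tH^2_{\rm loc}\cap C^1_tL^2_{\rm loc}$ satisfy $V_t+(\lambda V)_x-(aV_x)_x\le f$, where $\lambda$, $a>0$ and their $x$-derivatives are locally bounded. If $\zeta=\zeta(\xi)\ge0$ is Lipschitz with compact support, then
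\[
\frac{d}{dt}\int\zeta V_+\le\frac1t\int\zeta'\,(\lambda-\xi)V_++\frac1t\int a|\zeta'||V_x|+\int\zeta|f| .
\]
If $V$ satisfies the equation with equality, the same holds with $|V|$ in place of $V_+$.
\end{lem}
\begin{proof}
Multiply by $\zeta\min\{V_+/\varepsilon,1\}$ and integrate by parts. Drop the term containing $aV_x^2$, which has the good sign, and let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{gour}
Write $c=\hat c((s-r)/2)$. There are smooth functions $H,Q$ of $(r,s,k)\in\R^3$ such that $Q_r=-cH_r$, $Q_s=cH_s$, and
\begin{gather}
H=Q=0\quad\text{and}\quad H_r=\big(\hat c(-k/2)/c\big)^{1/2}\qquad\text{on }r=k,\label{g1}\\
\hat c(-k/2)H_k+Q_k=0\qquad\text{on }s=0.\label{g2}
\end{gather}
On bounded sets where $|r-k|$ is small enough, $|H|\asymp|r-k|$, and $\lambda=Q/H$ is smooth with $\lambda=-c+O(|r-k|)$.
\end{lem}
\begin{proof}
Solve the linear Goursat problem
\[
(cH_r)_s+(cH_s)_r=0,\qquad H(k,s,k)=0,\qquad H(r,0,k)=r-k .
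\]
It is equivalent to a linear Volterra system, so Picard iteration gives a global solution, smooth in $(r,s,k)$. Put $Q=-\int_k^rcH_r\,dr$. Since $H_s=0$ on $r=k$, the equation gives $Q_s=cH_s$. On $r=k$ the equation reduces to $(c^{1/2}H_r)_s=0$, which proves \eqref{g1}. On $s=0$ we have $H_k=-1$ and $Q_k=\hat c(-k/2)$, which proves \eqref{g2}. The last assertion follows from \eqref{g1}.
\end{proof}

\section{Global existence of the classical solution}\label{S3}
\subsection{Reformulated problem}
We use the standard local theory for \eqref{NS}; cf.\ \cite{Kan,MN86}. For data \eqref{data} there is a unique maximal solution with the Sobolev regularity in \eqref{reg}. It continues as long as $\|\log v\|_\infty+\|U-U_0\|_{H^1}$ stays bounded.

We smooth the corners of $U^R$ at the scale $\sqrt t$. Fix an even nonnegative mollifier supported in $(-1,1)$. Let $c(\tilde v)$ be the mollification of $c(v^R)$ in $x$ at the scale $\sqrt t$, and let $\tilde u=\pm z(\tilde v)$ for $\pm x\ge0$. Set
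\[
\tilde U=(\tilde v,\tilde u),\qquad e=(e_1,e_2)=(\tilde v_t-\tilde u_x,\ \tilde u_t+p(\tilde v)_x).
\]
Let $\Omega$ be the $\sqrt t$-neighborhood of the four edges $x=\xi_0t$, where $\xi_0\in\{-c_-,-c_m,c_m,c_+\}$. Take $t\ge t_0$ with $t_0$ large. Outside $\Omega$ we have $\tilde U=U^R$. Near an edge, $c(\tilde v)-|\xi_0|$ is $t^{-1/2}$ times a smooth function of $(x-\xi_0t)/\sqrt t$. Also $e_1=\tilde v_t\pm c(\tilde v)\tilde v_x$ and $e_2=\mp c(\tilde v)e_1$. It follows that
\begin{equation}\label{prof}
\begin{gathered}
|\tilde U-U^R|\ls t^{-1/2}\one_\Omega,\qquad |e|\ls t^{-3/2}\one_\Omega,\qquad |\tilde U_x|\asymp\tilde u_x\ge0,\\
|\partial_x^j\tilde U|\ls t^{-j}\one_{\{U^R_x\ne0\}}+t^{-(j+1)/2}\one_\Omega\qquad(j=1,2,3).
\end{gathered}
\end{equation}
In particular $\|\tilde U_{xx}\|+\|e\|\ls t^{-5/4}$, $\|\tilde U_{xx}\|_3\ls t^{-4/3}$ and $\|\tilde U_{xxx}\|\ls t^{-7/4}$.

The perturbation is $\Phi=(\phi,\psi)=U-\tilde U$. We measure it by
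\[
\cA=\|\Phi\|_\infty+t^{-1/2},\qquad \cD=\|\Phi_x\|+t^{-3/4},\qquad S=\cA^2\cD,\qquad Z=\|U_{xxx}\|+S .
\]
With $g=2av_x$ we have $g_t=(2au_x)_x$. The momentum equation and the law \eqref{cat} become
\begin{equation}\label{ug}
u_t=c^2v_x+(2au_x)_x,\qquad (u-g)_t=g/\tau=c^2v_x .
\end{equation}
The use of $u-g$ goes back to Kanel' \cite{Kan}. Weighted means of $u$ and $u-g$ are used in \cite{BDZ}. We take the mean $h=u-av_x$, which satisfies
\[
v_t-h_x=(av_x)_x,\qquad h_t+p_x=(ah_x)_x+R,\qquad R=(a(av_x)_x)_x.
\]
The Riemann invariants $W=(r,s)=(h-z(v),h+z(v))$ then solve
\begin{equation}\label{rs}
\begin{aligned}
r_t-cr_x&=(ar_x)_x+a|c'|v_x^2+R,\\
s_t+cs_x&=(as_x)_x-a|c'|v_x^2+R .
\end{aligned}
\end{equation}
Finally, put
\[
\tilde W=(\tilde r,\tilde s)=(\tilde u-z(\tilde v),\tilde u+z(\tilde v)),\qquad \Psi=W-\tilde W,\qquad \Gamma=|W_x|^2+|R|.
\]
Both $\tilde r$ and $\tilde s$ are nondecreasing in $x$. We have $\tilde r=0$ for $\xi\ge-\frac34c_m$ and $\tilde s=0$ for $\xi\le\frac34c_m$. If $v$ stays in a compact subset of $(0,\infty)$, then
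\begin{equation}\label{equiv}
|\Psi|\ls|\Phi|+|v_x|,\qquad|\Phi|\ls|\Psi|+|v_x|,\qquad |v_x|\ls|W_x| .
\end{equation}

\subsection{Time-independent energy estimates}
Let $\pi=p(v)-p(\tilde v)$ and define
\begin{gather*}
\Pi=\pi-p'(\tilde v)\phi\ge0,\qquad P=\int_{\tilde v}^v\big(p(\tilde v)-p(v')\big)dv'\ge0,\\
\mathsf e=\tfrac12\psi^2+\tfrac12(\psi-g)^2+2P,\qquad E=\int\mathsf e .
\end{gather*}
We have $P_t=-\pi\psi_x-\tilde u_x\Pi+p'(\tilde v)\phi e_1$. Together with \eqref{ug}, this gives
\begin{equation}\label{ent}
\mathsf e_t+(2\pi\psi-2a\psi u_x)_x+2\tilde u_x\Pi+2au_x\psi_x+\tau p(v)_x\pi_x=2p'(\tilde v)\phi e_1-(2\psi-g)e_2 .
\end{equation}

\begin{lem}\label{basic}
As long as $v$ stays in a compact set $\mathcal K\subset(0,\infty)$, we have $E\asymp\|\Phi\|^2+\|v_x\|^2$ and
\begin{equation}\label{b1}
E'+c_0\|\Phi_x\|^2\le Ct^{-2}E+Ct^{-5/4}E^{1/2}\qquad(t\ge t_0),
\end{equation}
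with constants depending only on $\mathcal K,p,\mu,U_\pm$. A maximal solution with $v\in\mathcal K$ is global, and
\begin{equation}\label{b2}
E\ls1,\qquad\int_t^\infty\cD^2\,dt'\ls\sup_{t'\ge t}E(t')+t^{-1/2},\qquad\lim_{t\to\infty}(\|U_x\|+\cA)=0 .
\end{equation}
\end{lem}
\begin{proof}
With $\tilde a=a(\tilde v)$, we have
\begin{equation}\label{b3}
\int au_x\psi_x=\int a\psi_x^2+\int(a-\tilde a)\tilde u_x\psi_x-\int(\tilde a\tilde u_x)_x\psi .
\end{equation}
By \eqref{prof}, this is at least $c_0\|\psi_x\|^2-Ct^{-2}E-Ct^{-5/4}E^{1/2}$. The same computation applies with $(a,u,\psi)$ replaced by $(\tau,p(v),\pi)$, and $\|\phi_x\|^2\ls\|\pi_x\|^2+t^{-2}E$. Integrating \eqref{ent} gives \eqref{b1}. The first two bounds in \eqref{b2} follow.

Next, multiply the momentum equation by $-u_{xx}$ and use $v_{xt}=u_{xx}$. Since $\|v_x\|$ is bounded, $\|v_xu_x\|^2\ls\|u_x\|\|u_{xx}\|$. We obtain $\frac d{dt}\|U_x\|^2\le C\|U_x\|^2$. Hence the solution is global, and
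\[
\|U_x(t)\|^2\ls\int_{t-1}^t(\cD^2+1/t')\,dt'\to0.
\]
By \eqref{GN}, $\cA\to0$.
\end{proof}

The next proof follows the method of \cite{Kan,MN92}.

\begin{prop}\label{glob}
In cases (i) and (ii) of Theorem \ref{thm1}, the solution is global and regular.
\end{prop}
\begin{proof}
It suffices to bound $|\log v|$. In this proof only, we shift time so that the data are given at a large time $T$.

In case (ii), let $\mathcal K$ be a compact neighborhood of the range of $v^R$. While $v\in\mathcal K$, \eqref{b1} gives $E\ls E(T)+T^{-1/2}\ls\varepsilon_0^{1/2}$. Also $\|\phi\|_\infty^2\ls E+1/T$. For small $\varepsilon_0$, continuity shows that $v$ never leaves $\mathcal K$.

In case (i), put $\tilde p=p(\tilde v)$, $\vartheta=\log(p(v)/\tilde p)$ and $\bar\vartheta=\min\{\vartheta,1\}$. Considering the limits $v\to0$, $v\to\tilde v$ and $v\to\infty$, we see that for all $v>0$
\[
\phi^2/v+p(v)\one_{\{\vartheta>1\}}\ls\Pi,\qquad|\phi|\ls P^{1/2}+P,\qquad|\bar\vartheta|\ls P^{1/2}.
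\]
Since $(a-\tilde a)^2/a\ls\phi^2/v$, the expression \eqref{b3} is at least
\begin{equation}\label{b4}
-C\int\tilde u_x^2\,\Pi-Ct^{-5/4}E^{1/2}.
\end{equation}
For the pressure term we compute
\[
\frac\gamma\mu\,\tau p(v)_x\pi_x=p(v)\vartheta_x^2+\tilde p_x\vartheta_x(2\exp\vartheta-1)+\frac{\tilde p_x^2}{\tilde p}(\exp\vartheta-1).
\]
Where $\vartheta>1$, this is at least $-C\tilde u_x^2p(v)$. Where $\vartheta\le1$, it is at least $\tilde p_x\partial_xf(\bar\vartheta)-C\tilde u_x^2|\bar\vartheta|$, with $f(\vartheta)=2\exp\vartheta-2-\vartheta$. We have $|f(\bar\vartheta)|\ls|\bar\vartheta|$, so an integration by parts shows that \eqref{b4} is also a lower bound for $\int\tau p(v)_x\pi_x$.

Because $\tilde u_x\ls1/T$, the integral in \eqref{b4} is absorbed by $2\int\tilde u_x\Pi$ when $T$ is large. Thus \eqref{ent} gives $E'\le Ct^{-5/4}(1+E)$, and $E$ is bounded. Therefore $\|(\log v)_x\|=\|g\|/\mu$ is bounded, and so is the measure of $\{|\log(v/\tilde v)|>1\}$. These two facts bound $|\log v|$.
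\end{proof}

From now on, $U$ is any regular global solution with data \eqref{data}.

\begin{lem}\label{tail}
There is $\Lambda>1+\max c_\pm$ such that $\int_{|\xi|\ge\Lambda}(|\Phi|+|\Psi|+|v_x|)\ls t^{-1/2}$ for $t\ge t_0$.
\end{lem}
\begin{proof}
Use \eqref{ent} with the constant $U_+$ in place of $\tilde U$, so that $e=0$. The flux is bounded by $C_1\mathsf e+u_x^2$. Take $\Lambda_0>C_1+1+\max c_\pm$ and $\varrho=\min\{(x-\Lambda_0t)_+,n\}^2$. Then $\varrho_t=-\Lambda_0\varrho_x$ and $0\le\varrho_x\le2a\varrho+C\one_{\{\xi>\Lambda_0\}}$. Hence
\[
\frac d{dt}\int\varrho\,\mathsf e\le C\int_{\xi>\Lambda_0}u_x^2 .
\]
By \eqref{b2}, the right side is integrable on $(0,\infty)$. Letting $n\to\infty$ and using \eqref{data}, we get $\int_{\xi\ge2\Lambda_0}x^2(|\Phi|^2+v_x^2)\ls1$. The Cauchy--Schwarz inequality, \eqref{equiv} and reflection finish the proof.
\end{proof}

We now use the damping in \eqref{cat}. The point is that $g_{xx}$ appears both in the energy and in the dissipation.

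\begin{lem}\label{top}
Let $\cE=\|u_{xx}\|^2+\|(u-g)_{xx}\|^2+2\|cv_{xx}\|^2$. For $t\ge T_1$,
\begin{equation}\label{t1}
\cE'+\frac4t\cE+c_0Z^2\le CS^2 .
\end{equation}
Moreover, $\|\Psi\|_\infty\to0$ and
\begin{equation}\label{t2}
\|R\|\ls Z,\qquad\|\Gamma\|^2\ls Z^2+t^{-3},\qquad\int_{T_1}^t\|W_x\|^2dt'\ls\log t .
\end{equation}
\end{lem}
\begin{proof}
Put $\cN=|U_x||U_{xx}|+|U_x|^3$. By \eqref{ug},
\[
\tfrac12\cE'=-\int u_{xxx}(2au_x)_{xx}-\int g_{xx}(c^2v_x)_{xx}
+2\int u_{xx}(c^2v_x)_{xx}+2\int c^2v_{xx}u_{xxx}+\int(c^2)_tv_{xx}^2 .
\]
Up to terms $O(\cN)$, the functions $(2au_x)_{xx}$, $g_{xx}$ and $(c^2v_x)_{xx}$ equal $2au_{xxx}$, $2av_{xxx}$ and $c^2v_{xxx}$. After an integration by parts, the last three integrals add up to $O(\int\cN|U_{xx}|)$. Thus
\begin{equation}\label{t3}
\cE'+c_0\|U_{xxx}\|^2\le C\|\cN\|^2+C\|\cN\|\|U_{xx}\| .
\end{equation}
Since $S\ge t^{-7/4}$, we have $\|\Phi_{xxx}\|\ls Z$. From \eqref{GN} and \eqref{prof},
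\[
\|\Phi_{xx}\|^2+\|U_{xx}\|^2\ls\cD Z,\qquad\|\Phi_x\|_6\ls\cA^{2/3}Z^{1/3},\qquad\|U_{xx}\|_3\ls\cA^{1/3}Z^{2/3}.
\]
In particular $\cA^2\|U_{xx}\|^2\ls SZ$. Using $1/t\le\cA^2$, we find
\[
\|\cN\|\ls\|\Phi_x\|_6\|U_{xx}\|_3+\|\Phi_x\|_6^3+t^{-1}\|U_{xx}\|+t^{-5/2}\ls\cA Z .
\]
The right side of \eqref{t3} is therefore $O(\cA^2Z^2+Z^{3/2}S^{1/2})$. Also
\[
\cE/t\ls(\|U_{xx}\|^2+Z^2)/t\ls SZ+Z^2/t.
\]
As $\cA\to0$, Young's inequality gives \eqref{t1}.

By \eqref{t1} and \eqref{b2}, $\cE$ is bounded and $\int_{T_1}^\infty Z^2dt<\infty$. Hence $\|U_x\|_\infty\to0$, $\|\Psi\|_\infty\to0$ and $|W_x|\ls|U_x|+|U_{xx}|$. Now \eqref{t2} follows from $|R|\ls|v_{xxx}|+\cN$ and
\[
\|U_x\|_4^4\ls\cA^2\|\Phi_{xx}\|^2+t^{-3},\qquad\|U_{xx}\|_4^4\ls\|U_x\|_\infty^2Z^2,\qquad\|W_x\|^2\ls t^{-1}+\cD^2+\cD Z.\qedhere
\]
\end{proof}

\begin{lem}\label{ole}
For $t\ge T_1$ there are a function $Y\ge0$ and a functional $\cF\asymp\|Y\|^2+\cE$ such that
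\begin{equation}\label{o1}
r_x,\ s_x\le C/t+CY,\qquad\cF'+\frac4t\cF\le C(S^2+t^{-3}).
\end{equation}
\end{lem}
\begin{proof}
Let $D=\partial_t-c\partial_x$ and $z=z(v)=(s-r)/2$. By \eqref{rs},
\[
Dr=ar_{xx}+O(\Gamma),\qquad Dz=-cs_x+az_{xx}+O(|W_x|^2),\qquad Dr_x=(Dr)_x+\tfrac12\hat c'(s_x-r_x)r_x .
\]
Put $w=c^{1/2}r_x$, $\omega=c^{-1/2}$ and $\varkappa=\hat c'/(2c^{1/2})\ge c_0$. The terms $r_xs_x$ cancel in $Dw$. We write $c^{1/2}r_{xx}=w_x+O(|W_x|^2)$, and we write the term of the form $wf(z)z_{xx}$ as $(wfz_x)_x-w_xfz_x-wf'z_x^2$. This gives
\[
Dw+\varkappa w^2=(aw_x+G_1)_x+G_2,\qquad|G_1|\ls\Gamma,\qquad|G_2|\ls|W_x|(|w_x|+\Gamma).
\]
In the same way,
\[
\omega_t-(c\omega)_x=\varkappa\omega w+(a\omega_x)_x+O(|W_x|^2).
\]
Choose a constant $K$ with $\varkappa K\ge8$, and let $Y_1=(w-K/t)_+$. Note that $|W_x|Y_1\ls\Gamma$, and that $w_x=Y_{1x}$ where $Y_1>0$. Testing the equation for $w$ with $\omega Y_1\in H^1$, we obtain
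\[
\frac12\frac d{dt}\int\omega Y_1^2+\int a\omega Y_{1x}^2\le\int\omega Y_1\Big(-\varkappa w^2+\frac K{t^2}+\frac\varkappa2wY_1\Big)+C\int\Gamma(|Y_{1x}|+\Gamma).
\]
Where $Y_1>0$, we have $w\ge Y_1$ and $w\ge K/t$. There the bracket is at most $-\varkappa w^2/4\le-2Y_1/t$. By \eqref{t2},
\[
\frac d{dt}\int\omega Y_1^2+\frac4t\int\omega Y_1^2\le C(Z^2+t^{-3}).
\]
By reflection, $Y_2=(c^{1/2}s_x-K/t)_+$ obeys the same inequality. Take $Y=Y_1+Y_2$ and $\cF=\int\omega(Y_1^2+Y_2^2)+C_2\cE$ with $C_2$ large, and use \eqref{t1}.
\end{proof}

\section{Large-time behavior of the classical solution}\label{S4}
\subsection{Time-decay rates for the Burgers profile}
In this subsection $\alpha\ge0$ and $\nu>0$ are arbitrary. Set
\[
\theta(y,t)=\int_0^\infty\frac{\exp(-(y-y')^2/4\nu t)}{\sqrt{4\pi\nu t}}\,(1+y')^{-\alpha}dy',\qquad B_{\alpha,\nu}=-2\nu\,\theta_y/\theta .
\]
Then $B=B_{\alpha,\nu}$ solves $B_t+BB_y=\nu B_{yy}$. Let $B^R=\min\{y,0\}/t$ and $\varpi=\sqrt t+|y|$. Define
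\[
y_*=(4\nu t\log\log t)^{1/2}\quad(\alpha=1),\qquad y_*=(2\nu(\alpha-1)t\log t)^{1/2}\quad(\alpha>1).
\]

\begin{lem}\label{burg}
The following hold for large $t$.
\begin{itemize}
\item[(a)] $|\partial_y^j(B-B^R)|\ls t^{0+}\varpi^{-1-j}$ for $y\ne0$ and $j=0,1,2$. For $y\ge\sqrt t\log t$, we have $B=2\nu\alpha/y+O(ty^{-3}+y^{-2})$.
\item[(b)] If $\alpha<1$, then $|B-B^R|\ls1/\varpi$.
\item[(c)] Let $\alpha\ge1$ and $0<\varepsilon<1$. Then $|B-B^R|\le C_\varepsilon/\varpi$ outside $[0,(1+\varepsilon)y_*]$. For $y\ge0$ we have $B=\vartheta y/t+O(t^{-1/2})$, where $0\le\vartheta\le1$ and $\vartheta\to1$ uniformly on $[0,(1-\varepsilon)y_*]$.
\end{itemize}
\end{lem}
\begin{proof}
Normalize the integrand of $\theta$ to a probability density in $y'>0$. Then $\partial_y^j(B-y/t)$ equals $-(2\nu)^{-j}t^{-1-j}$ times its cumulant of order $j+1$. Multiplying a density by a decreasing function and renormalizing does not increase its moments.

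For $y\le0$, compare with the densities proportional to $\exp(-|y|y'/2\nu t)$ and $\exp(-y'^2/4\nu t)$. The moment of order $n$ is $O((t/\varpi)^n)$. This proves all assertions for $y\le0$.

For $0\le y\le\sqrt t\log t$, comparison with the case $\alpha=0$ bounds that moment by $C(\sqrt t\log t)^n$. For $y\ge\sqrt t\log t$, split the datum $(1+y')^{-\alpha}$ with a smooth cut-off at distance comparable to $y/2$ from $y$. The far part contributes less than any power of $1/y$. The heat flow changes a smooth function $f$ by $O(t\|f''\|_\infty)$. Therefore
\[
\partial_y^j\theta=\partial_y^j(1+y)^{-\alpha}+O(ty^{-\alpha-j-2})\qquad(0\le j\le3).
\]
This proves (a).

Now let $\eta=y/\sqrt t\ge0$. Write $\theta=\theta_1+\theta_2$, where $\theta_1$ is the integral over $y'<\sqrt t$. After rescaling $y'$ by $\sqrt t$, we see that $\theta_2\asymp\varpi^{-\alpha}$, and an integration by parts gives $|\theta_{2y}|\ls\varpi^{-\alpha-1}$. Also $-2\nu\theta_{1y}/\theta_1=y/t+O(t^{-1/2})$. With $\vartheta=\theta_1/\theta$, we get
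\[
B=\vartheta\,\frac{\eta+O(1)}{\sqrt t}+O\Big(\frac1\varpi\Big),\qquad
\frac{\theta_1}{\theta_2}=I(t)\exp\Big(-\frac{\eta^2}{4\nu}+O(1+\eta)\Big),
\]
where $I(t)=t^{(\alpha-1)/2}\int_0^{\sqrt t}(1+y')^{-\alpha}dy'$. If $\alpha<1$, then $I$ is bounded, and (b) follows. If $\alpha\ge1$, then $4\nu\log I=y_*^2/t+O(1)\to\infty$. So $\theta_1/\theta_2\to\infty$ uniformly for $y\le(1-\varepsilon)y_*$, while $\theta_1/\theta_2\le C_\varepsilon\exp(-\eta^2/C_\varepsilon)$ for $y\ge(1+\varepsilon)y_*$. This proves (c).
\end{proof}

\subsection{Nonlinear time-decay estimates}
We return to the notation \eqref{alpha}. Let
\[
M(t)=1+\sup_{T_1\le t'\le t}\|\Psi(t')\|_1,
\]
which is finite by Lemma \ref{tail}.

\begin{lem}\label{amp}
For $t\ge T_1$, we have $\cA^4+\|\Psi\|_\infty^4+\cF\ls(M/t)^2$.
\end{lem}
\begin{proof}
Since $\tilde r_x,\tilde s_x\ge0$, Lemma \ref{int} with $m=0$ applies to both components of $\Psi$. We also have $\|\Psi\|\ls1$ and $\|v_x\|_\infty^4\ls\cE$. Hence
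\[
\cA^4+\|\Psi\|_\infty^4\ls(M/t)^2+\cF.
\]
As $S^2=\cA^4\cD^2$, \eqref{o1} becomes
\[
(t^4\cF)'\le C\cD^2\,t^4\cF+Ct^2M^2\cD^2+Ct .
\]
The function $\cD^2$ is integrable and $M$ is nondecreasing. Gr\"onwall's inequality gives $t^4\cF\ls t^2M^2$.
\end{proof}

To estimate $M$, evaluate the functions of Lemma \ref{gour} at $(r,s,\tilde r)$, and put $\sH=H(r,s,\tilde r)$. For $t\ge T_1$ we have $|\sH|\asymp|r-\tilde r|$ and $\lambda=-c(\tilde v)+O(|\Psi|)\le-\frac34c_m$. By \eqref{rs},
\begin{equation}\label{Heq}
\sH_t+(\lambda\sH)_x-(a\sH_x)_x=f,
\end{equation}
where
\begin{equation}\label{f}
f=(H_r-H_s)a|c'|v_x^2+(H_r+H_s)R-a\nabla^2H[r_x,s_x,\tilde r_x]-H_k(a\tilde r_x)_x+H_k\tilde r_t+Q_k\tilde r_x .
\end{equation}
Here $\nabla^2H[\cdot]$ is the Hessian quadratic form.

\begin{lem}\label{L1}
For $t\ge T_1$, we have $M(t)\ls\log t+\int_{T_1}^t\sqrt{t'}\,Z\,dt'$.
\end{lem}
\begin{proof}
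We have $\tilde r_t=\hat c(-\tilde r/2)\tilde r_x+O(|e|)$. By \eqref{g2}, the last two terms of \eqref{f} add up to $O(|e|+\tilde r_x|s|)$. Let $\sH^*$ be the counterpart of $\sH$ under reflection, so that $|\sH^*|\asymp|s-\tilde s|$. Since $\tilde s=0$ on the support of $\tilde r_x$,
\[
|f|\le C\big(\Gamma+\tilde r_x^2+|\tilde r_{xx}|+|e|\big)+C_3t^{-1}|\sH^*|\one_{\{-\Lambda<\xi<0\}} .
\]
Let $\zeta=1$ on $[-\Lambda,0]$, $\zeta=1+N\xi$ on $[0,\Lambda]$, and $\zeta=0$ for $|\xi|\ge2\Lambda$, with linear interpolation in between. Apply Lemma \ref{kato} to $\sH$ with the weight $\zeta(\xi)$ and to $\sH^*$ with the weight $\zeta(-\xi)$, and add.

On $0<\xi<\Lambda$, the transport term for $\sH$ is at most $-\frac34Nc_m|\sH|/t$. There the coupling term from the equation for $\sH^*$ is at most $C_3|\sH|/t$, because its weight equals $1$. For large $N$ the first term absorbs the second. The same happens on $-\Lambda<\xi<0$ with the roles exchanged.

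By Lemma \ref{tail}, the transport terms on $|\xi|\ge\Lambda$ are $O(t^{-3/2})$. The diffusion terms are $O(t^{-1/2}(\|W_x\|+\|\tilde W_x\|))$. Hence
\[
\frac d{dt}\int\big(\zeta(\xi)|\sH|+\zeta(-\xi)|\sH^*|\big)\le C\big(t^{-1}+\|W_x\|^2+\sqrt t\,\|R\|\big).
\]
Integrate in time, and use \eqref{t2} and Lemma \ref{tail}.
\end{proof}

These two lemmas close with no smallness assumption, because the remaining dissipation tends to zero.

\begin{prop}\label{rough}
For $t\ge T_1$, we have $M\ls\log t$, $\|v_x\|_1\ls1$, and
\begin{equation}\label{r1}
\begin{gathered}
\cA+\|\Psi\|_\infty\ls t^{-\frac12+},\qquad\|\Psi\|\ls t^{-\frac14+},\qquad\|\Psi_x\|\ls t^{-\frac34+},\\
\|v_x\|_\infty+\|Y\|\ls t^{-1+},\qquad\int_t^{2t}\sqrt{t'}\,Z\,dt'\ls t^{-\frac14+}.
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
Let $\epsilon(t)^2=t^{-2}\big(1+\int_{T_1}^tt'^2\cD^2dt'\big)$. By dominated convergence, $\epsilon(t)\to0$. Multiplying \eqref{t1} by $t^4$ and using Lemma \ref{amp}, we get
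\begin{equation}\label{r2}
t^4\cE(t)+\int_{T_1}^tt'^4Z^2dt'\ls t^2M^2\epsilon^2,\qquad\text{so}\qquad\int_{t/2}^t\sqrt{t'}\,Z\,dt'\ls M(t)\epsilon(t)\quad(t\ge2T_1).
\end{equation}
Let $M_j$ and $\epsilon_j$ be the values at $t=2^jT_1$. Lemma \ref{L1} gives $M_j\le C(1+j)+C\sum_{i\le j}\epsilon_iM_i$. For large $j$ the term $i=j$ is absorbed by the left side. The discrete Gr\"onwall inequality then yields
\begin{equation}\label{r3}
M_j\ls(1+j)\exp\Big(2C\sum_{i<j}\epsilon_i\Big).
\end{equation}
Since $\epsilon_i\to0$, we have in particular $M\ls t^{1/6}$.

Next, $\|v_x\|^2\ls t^{-1}+\|\Phi\|\|\Phi_{xx}\|\ls M/t$ by Lemma \ref{amp}. Therefore
\[
E\ls\|\Psi\|_1\|\Psi\|_\infty+\|v_x\|^2\ls M^{3/2}t^{-1/2}\ls t^{-1/4}.
\]
By \eqref{b2}, $\int_t^\infty\cD^2dt'\ls t^{-1/4}$, and hence $\epsilon^2\ls t^{-1/4}$. So $\sum\epsilon_i<\infty$, and \eqref{r3} gives $M\ls\log t$.

Repeating the last step with this bound gives $E+\epsilon^2\ls t^{-\frac12+}$. Then \eqref{r2} gives
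\[
\cE+\int_t^{2t}Z^2dt'\ls t^{-\frac52+}.
\]
By \eqref{GN}, $\|\Phi_x\|\ls t^{-\frac34+}$ and $\|\Phi_x\|_\infty\ls t^{-1+}$. Since $|\Psi_x|\ls|\Phi_x|+|\Phi|/t+|v_{xx}|+v_x^2$, all of \eqref{r1} follows. Finally $\|v_x\|\ls t^{-1/2}$, so $\|v_x\|_1\ls1$ by Lemma \ref{tail}.
\end{proof}

We now compute the tail that the right wave emits into the first family. Put
\[
\sigma=c_m-\hat c(-r/2),\qquad y=x+c_mt,\qquad J(v)=\int_{v_+}^v\Big(\frac{c_m}{c(v')}\Big)^{1/2}a(v')\,dv' .
\]
Then $\sigma=\beta r+O(r^2)$ with $\beta=|c'(v_m)|/(2c_m)$, and $\beta J(v_m)=2\nu\alpha_+$.

\begin{lem}\label{emit}
For $t\ge T_1$,
\begin{gather}
\int_{-c_m/2<\xi<0}\Big|\sigma-\frac{2\nu\alpha_+}{y}\Big|+\int_{\xi>-c_m/2}\Big(|r|-\frac Ct\Big)_+\ls t^{-\frac14+},\label{e1}\\
\|r\|_{L^2(\R_+)}\ls t^{-\frac38+},\qquad\|r\|_{L^\infty(\R_+)}\ls t^{-\frac58+}.\label{e2}
\end{gather}
The reflected bounds hold for $s$.
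\end{lem}
\begin{proof}
We work in the region $\xi>-\frac34c_m$, where $\tilde r=0$. By \eqref{g1}, there
\[
H_s,\ H_{ss}=O(|r|),\qquad H_r=(c_m/c(\tilde v))^{1/2}+O(|\Psi|).
\]
So \eqref{f} gives
\[
f=f_0+O\big(t^{-2}|\Psi|+t^{-1}|\Psi_x|+|\Psi_x|^2+|R|\big),\qquad f_0=J'(\tilde v)|c'(\tilde v)|\tilde v_x^2 .
\]
Let $\sT=J(\tilde v)/(x+c(\tilde v)t)$. It vanishes for $x>c_+t+\sqrt t$. In our region it satisfies $|\sT|\ls t^{-1}$, $|\sT_t|+|\sT_x|\ls t^{-2}$ and $\int|\sT_{xx}|\ls t^{-2}$. We claim that
\[
\sT_t-(c(\tilde v)\sT)_x=f_0+O(t^{-2})\one_\Omega .
\]
Where $\tilde v$ is constant, both sides vanish. In $\Omega$, all terms are $O(t^{-2})$. In the rest of the right wave, $c(\tilde v)=x/t$ and $\sT=J(\tilde v)/(2x)$. There the left side is $-\partial_xJ(\tilde v)/t$, which equals $f_0$ because $c'(\tilde v)\tilde v_x=1/t$.

Hence $V=\sH-\sT$ solves \eqref{Heq} with the right side
\[
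f_1=f-f_0+O(t^{-2})\one_\Omega-\big((\lambda+c(\tilde v))\sT\big)_x+(a\sT_x)_x .
\]
We have $\lambda+c(\tilde v)=\lambda(r,s,0)-\lambda(0,\tilde s,0)$. This is $O(|\Psi|)$, and its derivative is $O(|\Psi_x|+|\Psi|/t)$. Also $|V_x|\ls|\Psi_x|+|\Psi|/t+t^{-2}$. By Proposition \ref{rough},
\[
\int_{-\frac34c_m<\xi<2\Lambda}\big(|f_1|+t^{-1}|V_x|\big)\ls t^{-\frac54+}+\sqrt t\,Z .
\]
Take $\zeta=(\xi+\frac34c_m)_+$ for $\xi\le\Lambda$, and let it decrease linearly to zero on $[\Lambda,2\Lambda]$. For $\xi<\Lambda$ we have $\zeta'\,(\lambda-\xi)\le-\zeta$. Lemmas \ref{kato} and \ref{tail} give
\[
\frac d{dt}\int\zeta|V|+\frac1t\int\zeta|V|\le C\big(t^{-\frac54+}+\sqrt t\,Z\big).
\]
Multiply by $t$ and integrate, using \eqref{r1}. With Lemma \ref{tail}, we obtain $\int_{\xi>-c_m/2}|V|\ls t^{-\frac14+}$.

For $-c_m/2<\xi<0$ we have $\sigma=\beta\sH+O(|\Psi|^2)$ and $\beta\sT=2\nu\alpha_+/y$. In the whole region, $|r|\ls t^{-1}+|V|$. This proves \eqref{e1}, and also
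\[
\|r\|_{L^2(\R_+)}^2\ls M/t+\|\Psi\|_\infty t^{-\frac14+}\ls t^{-\frac34+}.
\]
For the last bound, let $\chi(\xi)$ increase smoothly from $0$ to $1$ on $[-c_m/2,0]$. Apply Lemma \ref{int} to $\chi r$ with $m=C/t$, using \eqref{o1}, \eqref{e1} and $\|\Psi\|\|Y\|\ls t^{-\frac54+}$.
\end{proof}

Let $d=c_--c_m>0$. The left wave occupies the set $F=\{-dt<y<0\}$, and the Riemann value of $\sigma$ is
\[
\sigma^R=\max\{-d,\min\{y/t,0\}\}.
\]
Let $\chi=\chi(y/t)$ increase smoothly from $0$ to $1$ on $[-2d/3,-d/3]$. For $x<0$ define
\[
B=\chi\,B_{\alpha_+,\nu}(y,t)+(1-\chi)\big(-d-B_{0,a(v_-)}(-y-dt,t)\big),\qquad b=-t^{1/4}\partial_xc(\tilde v).
\]
For $x>0$ put $B=b=0$. Note that $0\le b\le t^{-3/4}$, and $b=t^{-3/4}\one_F$ outside $\Omega$.

\begin{prop}\label{comp}
For $t\ge T_1$, we have $\displaystyle\int_{x<0}\big(|\sigma-B|-b\big)_+\ls1$.
\end{prop}
\begin{proof}
Let $\cL\varphi=\varphi_t+(\varphi-c_m)\varphi_x-(a\varphi_x)_x$, where $a=a(v(x,t))$. We work on $\{t\ge T_1,\ -2\Lambda<\xi<0\}$, and we write $\mathfrak n$ for any function that is integrable in $(x,t)$ on this set.

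\emph{The solution.} By \eqref{rs}, $|\cL\sigma|\ls\Gamma+|s||r_x|$. Hence
\[
|\cL\sigma|\ls t^{-2}\one_F+\Big[t^{-2}\one_\Omega+|\Psi_x|^2+|R|+|s||\Psi_x|+t^{-1}(|s|-C/t)_+\Big].
\]
By \eqref{r1} and Lemma \ref{emit}, the $x$-integral of the bracket is $O(t^{-\frac98+}+\sqrt t\,Z)$. By \eqref{r1} again,
\begin{equation}\label{c1}
\cL\sigma=O(t^{-2})\one_F+\mathfrak n .
\end{equation}

\emph{The profile.} Let $\varpi$ now denote $\sqrt t$ plus the distance to the nearer edge of $F$. Lemma \ref{burg}(a) gives $|\partial_x^j(B-\sigma^R)|\ls t^{0+}\varpi^{-1-j}$ off the edges.

In the variables $(y,t)$, the two functions glued in $B$ solve Burgers equations. The viscosity $a_e$ of each is the value of $a(v^R)$ at its own edge. Where $0<\chi<1$, their difference is $O(t^{-1+})$, its derivative is $O(t^{-2+})$, and their second derivatives are $O(t^{-3+})$. So the gluing error is $O(t^{-2+})\one_F$.

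The remaining part of $\cL B$ is $O(|a-a_e||B_{xx}|+|v_x||B_x|)$. Since $|a-a_e|\ls\cA+\varpi/t\ls t^{-1+}\varpi$, the first term has $x$-integral $O(t^{-\frac32+})$. The second is at most $C(|W_x|^2+B_x^2)\le Ct^{-2}\one_F+\mathfrak n$. Thus
\begin{equation}\label{c2}
\cL B=O(t^{-2+})\one_F+\mathfrak n .
\end{equation}

\emph{The barrier.} We have
\[
\cL(B\pm b)-\cL B=\pm\big(b_t+(B-c_m)b_x+bB_x-(ab_x)_x\big)+bb_x .
\]
In the part of $\Omega$ around an edge $x=\xi_0t$, the function $b$ is $t^{-3/4}$ times a smooth function of $(x-\xi_0t)/\sqrt t$, and $B-c_m-\xi_0=O(t^{-\frac12+})$. So the right side is $O(t^{-\frac74+})$ on $\Omega$, and this contribution is integrable. Outside $\Omega$, the right side equals
\[
\pm\big(-\tfrac34t^{-7/4}+t^{-3/4}B_x\big)\one_F,
\]
and $B_x=1/t+O(t^{0+}\varpi^{-2})$ on $F$. Therefore
\begin{equation}\label{c3}
\cL(B\pm b)-\cL B=\pm\tfrac14t^{-7/4}\one_F+\mathfrak n .
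\end{equation}

\emph{Comparison.} Let $V=\pm(\sigma-B)-b$ and $\lambda_\pm=\frac12(\sigma+B\pm b)-c_m$. For large $t$, \eqref{c1}--\eqref{c3} give
\[
V_t+(\lambda_\pm V)_x-(aV_x)_x=\pm\big(\cL\sigma-\cL(B\pm b)\big)\le\mathfrak n .
\]
Apply Lemma \ref{kato} with $\zeta=1$ on $[-\Lambda,-c_m/2]$ and $\zeta=0$ outside $(-2\Lambda,0)$. On the two transition zones $b=0$, and
\[
\int|V_x|\ls\sqrt t\,\|\Psi_x\|+t^{-1+}\ls t^{-\frac14+}.
\]
On the right zone, $B=2\nu\alpha_+/y+O(t^{-2})$, so $\int|V|\ls t^{-\frac14+}$ by \eqref{e1}. On the whole set $\xi<-\Lambda$, Lemmas \ref{tail} and \ref{burg}(a) give $\int|V|\ls t^{-1/2}$. Hence
\[
\frac d{dt}\int\zeta V_+\le Ct^{-\frac54+}+\int\zeta|\mathfrak n|.
\]
So $\int\zeta V_+$ is bounded. The sets where $\zeta\ne1$ have just been estimated directly.
\end{proof}

\section{The proofs of Theorems \ref{thm1} and \ref{thm2}}\label{S5}
We write $\rho_q=t^{-\frac12(1-\frac1q)}$ and $\ell=\ell_{\alpha_+}(t)$, and we take $y_*$ with the parameters $(\alpha_+,\nu)$. Let $W^R=(r^R,s^R)=(u^R-z(v^R),u^R+z(v^R))$. Up to an error $O(|v_x|)$, the quantities $|U-U^R|$ and $|W-W^R|$ are comparable. By Proposition \ref{rough}, this error is $O(1)$ in $L^1$ and $o(\rho_q)$ in $L^q$ for $q>1$. Also $|r-r^R|\asymp|\sigma-\sigma^R|$. So it suffices to estimate $\sigma-\sigma^R$. Reflection then gives the same bounds for $s-s^R$, with $\alpha_-$ in place of $\alpha_+$.

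\begin{proof}[Proof of Theorem \ref{thm1}]
Part (a) is Proposition \ref{glob}. The $L^1$ bound in (b) follows from $M\ls\log t$ and \eqref{prof}.

Proposition \ref{comp} and \eqref{e1} give
\begin{equation}\label{p1}
\int_\R\big(|\sigma-B|-t^{-3/4}\big)_+\ls1 .
\end{equation}
Lemma \ref{burg} gives
\begin{equation}\label{p2}
\|B-\sigma^R\|_1\ls t^{0+},\qquad\|B-\sigma^R\|_q\ls\rho_q\,\ell^{\frac12(1+\frac1q)}\quad(1<q\le\infty).
\end{equation}
Let $\tilde\sigma=c_m-\hat c(-\tilde r/2)=\sigma^R+O(t^{-1/2})$. By \eqref{o1}, $(\sigma-\tilde\sigma)_x\le C/t+CY$. Apply Lemma \ref{int} to $\sigma-\tilde\sigma$ with $m=\|B-\sigma^R\|_\infty+Ct^{-1/2}$. By \eqref{p1} and $\|\Psi\|\|Y\|\ls t^{-\frac54+}$, we obtain
\begin{equation}\label{p3}
\|\sigma-\sigma^R\|_\infty\le\|B-\sigma^R\|_\infty+Ct^{-1/2}\ls(\ell/t)^{1/2}.
\end{equation}
This is the case $q=\infty$.

For $1<q<\infty$, split $|\sigma-B|$ at the height $t^{-3/4}$ and interpolate each part between $L^1$ and $L^\infty$. By \eqref{p1}--\eqref{p3} and $M\ls\log t$,
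\[
\|\sigma-B\|_q\ls t^{-\frac34(1-\frac1q)+}+(\ell/t)^{\frac12(1-\frac1q)}.
\]
Together with \eqref{p2}, this proves \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{The $L^1$ bound.} On $t^{3/4}<y<c_mt$ we have $b=\sigma^R=0$. By Lemma \ref{burg}(a), $B\ge\nu\alpha_+/y$ there for large $t$. Proposition \ref{comp} gives
\[
\|\sigma-\sigma^R\|_1\ge\tfrac14\nu\alpha_+\log t-C,
\]
and $\alpha_+>0$ by \eqref{RR}.

\emph{The case $\alpha\ge1$.} Suppose that $\alpha_+\ge1$, and fix $0<\varepsilon<1/4$. Consider the interval $(1-2\varepsilon)y_*<y<(1-\varepsilon)y_*$, on which $\sigma^R=0$. By \eqref{p1}, the mean of $|\sigma-B|$ over it is at most
\[
t^{-3/4}+C/(\varepsilon y_*)=o(y_*/t).
\]
By Lemma \ref{burg}(c), the mean of $\sigma$ is then at least $(1-3\varepsilon)y_*/t$ for large $t$. H\"older's inequality gives
\[
\|\sigma-\sigma^R\|_{L^q(\R_-)}\ge(1-3\varepsilon)(\varepsilon y_*)^{1/q}\,y_*/t\qquad(1<q\le\infty).
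\]
Since $y_*\asymp(t\ell)^{1/2}$, this bound or its reflection proves \eqref{lower}.

In the other direction, \eqref{p3} and Lemma \ref{burg} give $\|\sigma-\sigma^R\|_\infty\le(1+\varepsilon)y_*/t+C_\varepsilon t^{-1/2}$. For $x<0$, Lemma \ref{emit} shows that
\[
c(v^R)-c(v)=\sigma-\sigma^R+O(|s|)=\sigma-\sigma^R+O(t^{-\frac58+}).
\]
Thus $\sup_{x<0}|c(v)-c(v^R)|$ equals $(1+o(1))y_*/t$ if $\alpha_+\ge1$, and it is $O(t^{-1/2})$ if $\alpha_+<1$. The same holds on $x>0$ with $\alpha_-$. Taking the larger of the two suprema gives \eqref{limit}.

\emph{The case $\alpha<1$.} We show that $v$ is too smooth to follow the corner of $v^R$. By Theorem \ref{thm1}, $\cA\ls t^{-1/2}$ and $E\ls t^{-1/2}$. Then \eqref{b2} gives $\int_t^\infty\cD^2dt'\ls t^{-1/2}$, and \eqref{t1} gives
\[
t^4\cE\ls1+\int_{T_1}^tt'^2\cD^2dt'\ls t^{3/2}.
\]
Hence $\|v_{xx}\|\ls t^{-5/4}$. Fix $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$. Put $l=\varepsilon\sqrt t$ and $\varphi_l=\varphi((x-c_mt)/l)$. The derivative $v^R_x$ has a jump of size $1/(|c'(v_m)|t)$ at $x=c_mt$. Therefore
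\[
\Big|\int v^R\partial_x^2\varphi_l\Big|\ge\frac1{|c'(v_m)|t}-\frac{Cl}{t^2},\qquad
\Big|\int v\,\partial_x^2\varphi_l\Big|\le Cl^{1/2}\|v_{xx}\|\le\frac{C\varepsilon^{1/2}}t .
\]
Fix $\varepsilon$ small. H\"older's inequality gives $t^{-1}\ls l^{-1-1/q}\|v-v^R\|_q$, that is, $\|v-v^R\|_q\ge c_0\rho_q$. This completes the proof.
\end{proof}

\end{document}
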